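\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Second order convergence of discrete exterior calculus\\
on arbitrary Delaunay meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that discrete exterior calculus on a Delaunay--Voronoi pair is stable, and second order accurate for eigenvalues, with no assumption on the quality of the mesh. On any bounded convex domain, in any dimension and form degree, the reciprocals of the discrete and exact eigenvalues differ by at most $h^2$, where $h$ is the covering radius of the vertices. The proof places the unknowns in implicit finite element spaces, whose functions and norms depend on a convex potential. The same potential gives the conjectured second order $\rmL^2$ convergence of two-point finite volumes on Voronoi and circumcentric meshes.
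\end{abstract}

\section{Introduction}

The equations of electromagnetism and diffusion are often discretized on a pair of mutually orthogonal meshes. The resulting scheme is known as the covolume method \cite{NicWan}, as field theory on a random lattice \cite{CFL}, and as discrete exterior calculus \cite{Hir}. Its mass matrices are diagonal. In exchange, the underlying discrete Hodge star is in general exact only on constant fields, and its entries can be arbitrarily large or small.

This paper shows that neither defect affects stability or the second order accuracy of the eigenvalues. We first describe the scheme.

Let $S\subset\bbR^n$ be open, bounded and convex. Let $P$ be a finite nonempty subset of $\bbR^n$, and put:
\begin{equation}\label{eq:h}
h=\sup_{y\in S}\dist(y,P).
\end{equation}
Each closed face $\tau$ of the Voronoi diagram of $P$ has a dual Delaunay cell $\tau^*$, the convex hull of the points of $P$ whose Voronoi cells contain $\tau$. The two are orthogonal and have complementary dimensions. Let $\calT^k$ be the set of faces of codimension $k$ that meet $S$, and let $\calT$ be the union of these sets. The cells $\tau^*$ with $\tau\in\calT$ form a complex of polytopes, which we orient. We write $|\tau|$ for the volume of $\tau\cap S$ and $|\tau^*|$ for that of $\tau^*$, each in its own dimension. Points have volume $1$.

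A cochain $c\in\calC^k$ assigns a real number $c_\tau$ to each $\tau\in\calT^k$. It stands for the integrals of a $k$-form on the cells $\tau^*$. The coboundary is denoted $\rmd_h$, and the discrete scalar product is:
\begin{equation}\label{eq:star}
\langle c,c'\rangle_h=\sum_{\tau\in\calT^k}\frac{|\tau|}{|\tau^*|}\,c_\tau c'_\tau .
\end{equation}
For a well-centred triangulation of a convex polytope this is the usual circumcentric Hodge star. In general the Delaunay cells need not be simplices, and they need not fit the boundary.

Let $0\le k\le n-1$, and let $\rmH\Lambda^k$ be the space of $k$-forms in $\rmL^2(S)$ with exterior derivative in $\rmL^2(S)$. The continuous and discrete eigenvalue problems are:
\begin{align}
\langle\rmd u,\rmd v\rangle&=\lambda\langle u,v\rangle
&&\text{for all }v\in\rmH\Lambda^k,\label{eq:eig}\\
\langle\rmd_hc,\rmd_hc'\rangle_h&=\lambda_h\langle c,c'\rangle_h
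&&\text{for all }c'\in\calC^k.\label{eq:eigh}
\end{align}
We list their positive eigenvalues in increasing order, with multiplicity, as $\lambda^k_j$ and $\lambda^k_{j,h}$. When the discrete list is exhausted we put $\lambda^k_{j,h}=\infty$. Problem (\ref{eq:eig}) gives the Neumann eigenvalues for $k=0$ and the Dirichlet eigenvalues for $k=n-1$. For $n=3$ and $k=1$ it gives the eigenvalues of a Maxwell cavity. The lists for $k-1$ and $k$ together make up the positive spectrum of the Hodge Laplacian on $k$-forms.

For scalar problems, first order error estimates belong to the theory of finite volumes \cite{EGH}; see also \cite{SchTso}. For Maxwell's equations, Nicolaides and Wang \cite{NicWan} proved first order convergence on unstructured meshes and second order convergence on rectangular ones. Convergence for the Hodge Laplacian in all degrees is recent. It is due to Zhu, Christiansen, Hu and Hirani in the plane \cite{ZCHH}, and to Guzm\'an and Potu in any dimension \cite{GuzPot}. These works compare (\ref{eq:star}) with the scalar product of Whitney forms. They need shape regular meshes, with a uniform condition on the position of the circumcentres. The order obtained is one, with improvements on meshes with symmetries.

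Two questions are left by these results and, as far as we know, have remained open. The first is whether the scheme is stable on general Delaunay meshes. Already for $n=3$, well spaced points can produce almost flat tetrahedra, and the comparison with Whitney forms then fails. The second is whether second order accuracy survives when the mesh has no symmetry.

\emph{We answer both questions affirmatively, on convex domains. For every $S$ and $P$ as above, and all $k$ and $j$, we prove:}
\begin{equation}\label{eq:main}
\Big|\frac1{\lambda^k_{j,h}}-\frac1{\lambda^k_j}\Big|\le h^2 .
\end{equation}
\emph{We also prove second order convergence in $\rmL^2$ for the scalar source problem, which is the superconvergence conjecture for two-point finite volumes.}

Our use of implicit spaces is in the spirit of the work of Christiansen and Halvorsen on lattice discretizations of the Schr\"odinger equation \cite{ChrHal}. They gain an order in the analysis by changing the functions that the unknowns stand for. Their implicit space depends on a gauge potential. It is built recursively on cells of all dimensions, is known explicitly only on the lowest ones, and is studied in potential dependent norms. Our spaces and norms depend instead on the convex potential of the mesh:
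\begin{equation}\label{eq:pot}
F(y)=\max_{p\in P}\big(p\cdot y-\tfrac12|p|^2\big)=\tfrac12|y|^2-\tfrac12\dist(y,P)^2 .
\end{equation}
The Hessian of a convex function defines norms on differential forms. The function $|y|^2/2$ gives the Euclidean norms, and regularizations of $F$ give (\ref{eq:star}) in the limit. The two Hessians are far apart, but the two potentials differ by at most $h^2/2$ on $S$. The main new estimate is that reciprocal eigenvalues are Lipschitz functions of the potential, for the uniform norm.

Several ingredients have been used elsewhere. The recursive extension of cochains is that of \cite{Chr}. The potential (\ref{eq:pot}) is classical \cite{Aur}, and its regularization produces Edelsbrunner's mixed complex \cite{Ede}. For $k=0$, the stiffness matrix is known in optimal transport as a linearized Monge--Amp\`ere operator \cite{KMT}. Our integral identity is a real version of Siu's $\partial\bar\partial$-Bochner--Kodaira formula \cite{Siu}. The derivative of a scalar eigenvalue with respect to a K\"ahler potential was computed in \cite{AJK}.

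Section \ref{sec:norms} contains the estimates for potential dependent norms. In section \ref{sec:num} we construct the implicit spaces, prove (\ref{eq:main}) and deduce convergence for the Hodge Laplace equation. Finite volumes are treated in section \ref{sec:fv}.

\section{Comparisons of potential dependent norms}\label{sec:norms}

There is no mesh in this section. By \emph{weights} we mean measurable fields $M^k$ of symmetric positive definite matrices on $k$-forms, $0\le k\le n$, which are bounded and have bounded inverses. They define scalar products on forms in $\rmL^2(S)$. The operator $\rmd$ always has domain $\rmH\Lambda^k$. Its adjoint $\rmd^\star$ depends on the weights.

On a bounded convex domain, there is a compact linear operator $K$ from closed $\rmL^2$ forms of degree $k+1$ to $\rmL^2$ forms of degree $k$, such that $\rmd K\beta=\beta$ \cite{CosMcI}. Given weights, we define:
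\begin{equation}\label{eq:maxmin}
Q(\beta)=\min_{\rmd\alpha=\beta}\|\alpha\|^2,\qquad
\mu^k_j=\max_{\dim V=j}\ \min_{0\ne\beta\in V}\frac{Q(\beta)}{\|\beta\|^2},
\end{equation}
where $V$ ranges over spaces of closed $(k+1)$-forms. The $\mu^k_j$ are the eigenvalues of the compact quadratic form $Q$. The minimal primitive $\alpha$ of $\beta$ is orthogonal to closed forms, so $\rmd^\star\alpha=0$. If $\beta$ is an eigenvector with eigenvalue $\mu$, then:
\begin{equation}\label{eq:pair}
\rmd\alpha=\beta,\qquad \rmd^\star\alpha=0,\qquad \mu\,\rmd^\star\beta=\alpha .
\end{equation}
In particular $\mu^k_j=1/\lambda^k_j$ for the Euclidean weights.

\paragraph{Dependence on the weights.}

\begin{lemma}\label{lem:cont}
Consider a sequence of weights, uniformly bounded together with their inverses, and converging almost everywhere. Then each $\mu^k_j$ converges to its value for the limit weights.
\end{lemma}

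\begin{proof}
Write $M=M^k$. Let $\pi$ be the Euclidean orthogonal projection onto closed $k$-forms, and $N$ the compression of $M^{k+1}$ to closed $(k+1)$-forms. The $\mu^k_j$ are the eigenvalues of the compact selfadjoint operator:
\begin{equation}\label{eq:op}
N^{-1/2}K^{\mathsf T}\big(M-M\pi(\pi M\pi)^{-1}\pi M\big)KN^{-1/2},
\end{equation}
where $\pi M\pi$ is inverted on the range of $\pi$. The middle factor and $N^{-1/2}$ are selfadjoint and converge strongly. Since $K$ is compact, (\ref{eq:op}) converges in norm.
\end{proof}

\paragraph{Potentials.}
A \emph{regular potential} is a function $G$ on $\bbR^n$, with Lipschitz gradient, whose Hessian $g$ is uniformly positive definite. We regard $g$ as a metric. The pointwise products it induces, on multivectors and on forms, are denoted $(\cdot,\cdot)_g$. We integrate them with respect to \emph{Lebesgue} measure:
\begin{equation}
\langle\alpha,\alpha'\rangle_G=\int_S(\alpha,\alpha')_g\,\rmd z .
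\end{equation}
The corresponding numbers (\ref{eq:maxmin}) are denoted $\mu^k_j[G]$.

A $k$-form will be written $\alpha=X^\flat$, where $X$ is the $k$-vector field such that $\alpha(Y)=(X,Y)_g$ for all $Y$. Partial derivatives $\partial_i$ act on the Cartesian components of $X$. Contraction with $\rmd z^i$ is denoted $\iota_i$, so that $(\rmd z^i\wedge\gamma)(X)=\gamma(\iota_iX)$. Repeated indices are summed, $g^{ij}$ are the entries of $g^{-1}$, and $\nu$ is the Euclidean outer normal. We put:
\begin{equation}
\Div X=\iota_i\partial_iX,\qquad \iota_\nu=\nu_i\iota_i,\qquad
|\nabla X|_g^2=g^{ij}(\partial_iX,\partial_jX)_g .
\end{equation}
For a $(k-1)$-form $\gamma$ we have:
\begin{equation}\label{eq:green}
\partial_i\big(\gamma(\iota_iX)\big)=\rmd\gamma(X)+\gamma(\Div X).
\end{equation}
Hence, for $X$ in $\rmH^1$, the form $\alpha$ is in the domain of $\rmd^\star$ exactly when $\iota_\nu X=0$ on $\partial S$. In that case $\rmd^\star\alpha=-(\Div X)^\flat$.

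For the rest of this section $\partial S$ is smooth. When $G$ is also smooth we use two standard facts on the Hodge Laplacian with absolute boundary conditions \cite{Sch}; the smooth density relating Lebesgue measure to the volume of $g$ only adds lower order terms. First, eigenforms are smooth up to the boundary. Second, the forms in the domains of both $\rmd$ and $\rmd^\star$ are the $\rmH^1$ forms with $\iota_\nu X=0$, and the smooth ones are dense among them.

\paragraph{An integral identity.}

\begin{proposition}\label{prop:bochner}
Suppose that $G$ is smooth, and that $\alpha=X^\flat$ is smooth on $\overline S$ with $\iota_\nu X=0$ on $\partial S$. There is a measure $m_\alpha\ge|\nabla X|^2_g\,\rmd z$ on $\overline S$ such that, for all smooth $\psi$:
\begin{equation}\label{eq:bochner}
\int_S\partial_i\partial_j\psi\,(\iota_iX,\iota_jX)_g
=\int\psi\,\rmd m_\alpha
+\int_S\psi\big(|\rmd^\star\alpha|_g^2-|\rmd\alpha|_g^2-2(\alpha,\rmd\rmd^\star\alpha)_g\big).
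\end{equation}
Its total mass is $\|\rmd\alpha\|_G^2+\|\rmd^\star\alpha\|_G^2$.
\end{proposition}

\begin{proof}
(i) For the constant vector field $e_i$ we have $e_i^\flat=\rmd(\partial_iG)$. Thus $\flat$ maps constant multivector fields to closed forms. This is the only place where we use that $g$ is a Hessian. It follows that, for any multivector field $Z$:
\begin{equation}\label{eq:dflat}
\rmd(Z^\flat)=\rmd z^i\wedge(\partial_iZ)^\flat .
\end{equation}
Inserting $\gamma=Z^\flat$ in (\ref{eq:green}) gives a Leibniz rule without derivatives of $g$:
\begin{equation}\label{eq:leibniz}
\partial_i(Z,\iota_iY)_g=(\partial_iZ,\iota_iY)_g+(Z,\Div Y)_g ,
\end{equation}
for any $(k-1)$-vector field $Z$ and $k$-vector field $Y$.

(ii) Put $T^{ij}=(\iota_iX,\iota_jX)_g$, a positive semidefinite matrix. Applying (\ref{eq:leibniz}) once, and then again to each resulting term, we get:
\begin{align}
\partial_jT^{ij}&=(\iota_i\partial_jX,\iota_jX)_g+(\iota_iX,\Div X)_g,\label{eq:divT}\\
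\partial_i\partial_jT^{ij}&=(\iota_i\partial_jX,\iota_j\partial_iX)_g
+2(\iota_iX,\partial_i\Div X)_g+|\Div X|^2_g .
\end{align}
From (\ref{eq:dflat}), and the anticommutation relation between exterior and interior products, we have:
\begin{align}
|\rmd\alpha|^2_g&=|\nabla X|_g^2-(\iota_i\partial_jX,\iota_j\partial_iX)_g,\\
(\alpha,\rmd\rmd^\star\alpha)_g&=-(\iota_iX,\partial_i\Div X)_g .
\end{align}
Therefore:
\begin{equation}
\partial_i\partial_jT^{ij}=|\nabla X|_g^2+|\rmd^\star\alpha|_g^2-|\rmd\alpha|_g^2-2(\alpha,\rmd\rmd^\star\alpha)_g .
\end{equation}

(iii) On the boundary $T^{ij}\nu_j=0$, so that:
\begin{equation}
\int_S\partial_i\partial_j\psi\,T^{ij}
=\int_S\psi\,\partial_i\partial_jT^{ij}-\int_{\partial S}\psi\,\nu_i\partial_jT^{ij}.
\end{equation}
Let $\rho$ be the signed distance to $\partial S$, negative in $S$. Near the boundary we may write $\partial_i\rho\,\iota_iX=\rho Y$ with $Y$ smooth. Differentiating gives, on $\partial S$:
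\begin{equation}
\iota_\nu\partial_jX+\partial_i\partial_j\rho\,\iota_iX=\nu_jY .
\end{equation}
Take the product with $\iota_jX$ and sum. By (\ref{eq:divT}) and $\iota_\nu X=0$ we obtain:
\begin{equation}
-\nu_i\partial_jT^{ij}=\partial_i\partial_j\rho\,T^{ij}\ge0,
\end{equation}
where the sign comes from the convexity of $S$. We let $m_\alpha$ be the sum of this boundary density and $|\nabla X|^2_g\,\rmd z$. Its mass is found by taking $\psi=1$.
\end{proof}

\paragraph{Bounds on derivatives.}

\begin{proposition}\label{prop:gaffney}
Let $G$ be a regular potential, and let $\alpha=X^\flat$ be in the domains of $\rmd$ and $\rmd^\star$. Then $X$ is in $\rmH^1(S)$, and:
\begin{equation}\label{eq:gaffney}
\int_S|\nabla X|^2_g\le\|\rmd\alpha\|_G^2+\|\rmd^\star\alpha\|_G^2 .
\end{equation}
\end{proposition}

\begin{proof}
For smooth $G$ this follows from Proposition \ref{prop:bochner} by density.

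In general let $G_l$ be mollifications of $G$. Their Hessians obey the same bounds as $g$ and converge to it almost everywhere. Define $\alpha_l$ by requiring that $\alpha_l-\alpha$ be closed, and that:
\begin{equation}
\langle\alpha_l,\gamma\rangle_{G_l}=\langle\alpha,\gamma\rangle_G\quad\text{for all closed }\gamma .
\end{equation}
The choice $\gamma=\alpha_l-\alpha$ and dominated convergence show that $\alpha_l\to\alpha$ in $\rmL^2$. Let $X_l$ correspond to $\alpha_l$ for the potential $G_l$. Choosing $\gamma$ exact shows that $\alpha_l$ is in the domain of the adjoint for $G_l$, with $\Div X_l=\Div X$. Also $\rmd\alpha_l=\rmd\alpha$. Thus the right hand side of (\ref{eq:gaffney}) for $\alpha_l$ converges to that for $\alpha$. The sequence $X_l$ is bounded in $\rmH^1$ and tends to $X$, and we conclude by weak lower semicontinuity.
\end{proof}

\paragraph{Bounds on eigenvalues.}
We write $\osc\psi=\sup_S\psi-\inf_S\psi$.

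\begin{proposition}\label{prop:lip}
For regular potentials $G_0$ and $G_1$, and all $k$ and $j$, we have:
\begin{equation}
\big|\mu^k_j[G_1]-\mu^k_j[G_0]\big|\le2\osc(G_1-G_0).
\end{equation}
\end{proposition}

\begin{proof}
By mollification and Lemma \ref{lem:cont}, we may assume that the potentials are smooth. Put $\psi=G_1-G_0$ and $G_t=G_0+t\psi$. The operator (\ref{eq:op}) is analytic in $t$. By Rellich's theorem \cite[Chapter VII]{Kat}, its positive eigenvalues lie locally on analytic branches, with analytic eigenvectors. It suffices to bound the derivative of such a branch $\mu$.

Fix $t$ and choose $\alpha,\beta$ on this branch as in (\ref{eq:pair}), with $\|\alpha\|^2=1$ and hence $\|\beta\|^2=1/\mu$. For a fixed form $\gamma$, equal to $Z^\flat$ at this value of $t$, we have:
\begin{equation}
\frac{\rmd}{\rmd t}\|\gamma\|^2_{G_t}=-R(\gamma),\qquad
R(\gamma)=\int_S\partial_i\partial_j\psi\,(\iota_iZ,\iota_jZ)_g .
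\end{equation}
This can be checked pointwise, in linear coordinates where $g$ is the identity. The minimal primitive of the fixed form $\beta$ varies by closed forms, which are orthogonal to $\alpha$. So the derivative of $Q(\beta)$ is $-R(\alpha)$. Since the Rayleigh quotient is stationary at $\beta$, we get:
\begin{equation}
\dot\mu=\mu^2R(\beta)-\mu R(\alpha).
\end{equation}
Both $\alpha$ and $\beta$ are eigenforms of the Hodge Laplacian, so Proposition \ref{prop:bochner} applies to them. With (\ref{eq:pair}) it gives:
\begin{align}
R(\alpha)&=\int\psi\,\rmd m_\alpha-\int_S\psi|\beta|_g^2,\\
R(\beta)&=\int\psi\,\rmd m_\beta+\mu^{-2}\int_S\psi|\alpha|_g^2-2\mu^{-1}\int_S\psi|\beta|_g^2,
\end{align}
where $m_\alpha$ has mass $\mu^{-1}$ and $m_\beta$ has mass $\mu^{-2}$. Consequently:
\begin{equation}
\dot\mu=\Big(\mu^2\!\int\psi\,\rmd m_\beta-\mu\!\int\psi\,\rmd m_\alpha\Big)
+\Big(\int_S\psi|\alpha|_g^2-\mu\!\int_S\psi|\beta|_g^2\Big).
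\end{equation}
Each of the four terms is the mean of $\psi$ for a probability measure on $\overline S$. Hence $|\dot\mu|\le2\osc\psi$.
\end{proof}

\section{Numerical method}\label{sec:num}

\subsection{The potential of a mesh}

We allow $F$ to be any maximum of finitely many affine functions. This includes (\ref{eq:pot}), and also weighted Delaunay meshes \cite{Aur}. The faces $\tau$ are those of the polyhedral subdivision defined by $F$, and $\tau^*$ is the subdifferential of $F$ on the relative interior of $\tau$. The faces of $\tau^*$ are the duals of the faces containing $\tau$. The definitions of $\calT$, of (\ref{eq:star}) and of (\ref{eq:eigh}) are unchanged.

Until section \ref{sec:concl} we assume:
\begin{equation}\label{eq:generic}
\partial S\text{ is smooth, and every face that meets }\overline S\text{ meets }S.
\end{equation}
The mesh is fixed, and an auxiliary parameter $\delta>0$ tends to $0$. The constants occurring in this limit may depend on the mesh in any way, since they do not enter the final estimate.

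By Moreau's theory \cite{Mor}, each $z\in\bbR^n$ can be written uniquely as $z=y+\delta x$ with $x\in\partial F(y)$. The map $z\mapsto x=x_\delta(z)$ is Lipschitz, and is the gradient of the first term in:
\begin{equation}
F_\delta(z)=\min_y\Big(F(y)+\frac{|z-y|^2}{2\delta}\Big)+\frac\delta2|z|^2 .
\end{equation}
Thus $F_\delta$ is a regular potential, and it converges to $F$ uniformly on $S$. The polyhedra $\tau+\delta\tau^*$ tile $\bbR^n$. On each of them the Hessian $g$ of $F_\delta$ is constant, equal to $\delta$ along $\tau$ and to $\delta+\delta^{-1}$ along $\tau^*$. We abbreviate $\|\cdot\|_{F_\delta}$ to $\|\cdot\|_\delta$.

For small $\delta$, the tiles meeting $S$ are those with $\tau\in\calT$, by (\ref{eq:generic}). We parametrize them by $\theta(y,x)=y+\delta x$, on the reference cells:
\begin{equation}
\Omega_\tau^\delta=\{(y,x)\in\tau\times\tau^*\ :\ y+\delta x\in S\}.
\end{equation}
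These are convex sets of dimension $n$, converging to $(\tau\cap S)\times\tau^*$. They are uniformly bounded and contain a fixed ball. The Poincar\'e and trace inequalities therefore hold on them uniformly in $\delta$.

For $\tau\in\calT^m$, the Jacobian of $\theta$ is $\delta^m$, and:
\begin{equation}
\theta^*g=\delta\hat g,\qquad \hat g=|\rmd y|^2+(1+\delta^2)|\rmd x|^2 .
\end{equation}
To a $k$-form $\alpha=X^\flat$ we attach the rescaled forms:
\begin{equation}\label{eq:rescale}
\hat\alpha_\tau=\delta^{(m-k)/2}\,\theta^*\alpha\quad\text{on }\Omega^\delta_\tau,\qquad\tau\in\calT^m .
\end{equation}
Since $g$ is constant on each tile, we have:
\begin{equation}\label{eq:scaling}
\|\alpha\|_\delta^2=\sum_{\tau\in\calT}\int_{\Omega^\delta_\tau}|\hat\alpha_\tau|_{\hat g}^2,\qquad
\int_S|\nabla X|^2_g=\frac1\delta\sum_{\tau\in\calT}\int_{\Omega^\delta_\tau}|\nabla\hat\alpha_\tau|_{\hat g}^2,
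\end{equation}
the second identity being for $X$ in $\rmH^1(S)$. The potential dependent norms are thus sums of contributions from the cells of all dimensions.

\subsection{Implicit spaces}

We first extend cochains to forms on the complex of cells $\tau^*$, $\tau\in\calT$, following \cite{Chr}. Whitney forms refer here to the barycentric subdivision of this complex.

\begin{lemma}\label{lem:ext}
There are linear maps $W$ from $\calC^k$ to Whitney $k$-forms, with $\rmd W=W\rmd_h$, such that for $\tau\in\calT^k$:
\begin{equation}\label{eq:W}
Wc=c_\tau\,\vol_{\tau^*}/|\tau^*|\quad\text{on }\tau^* .
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $k$ and, for each $k$, ascending induction on the dimension of the cells. On cells of dimension $k$ we use (\ref{eq:W}). Let $\sigma$ be a cell of dimension $m>k$, and let $w$ be any Whitney form on $\sigma$ extending the form already defined on $\partial\sigma$. Then $W\rmd_hc-\rmd w$ is closed and has zero trace on $\partial\sigma$. If $m=k+1$ its integral is zero, by Stokes' theorem and the definition of $\rmd_h$. The cohomology of $(\sigma,\partial\sigma)$ vanishes except in degree $m$, where it is given by the integral. So $w$ can be corrected, without changing its trace, to satisfy $\rmd w=W\rmd_hc$. We let $Wc$ be the solution of least $\rmL^2(\sigma)$ norm.
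\end{proof}

\begin{definition}
The implicit space of degree $k$ is the range of the map $E_\delta$ defined on $\calC^k$ by the pullback:
\begin{equation}
E_\delta c=x_\delta^*(Wc).
\end{equation}
\end{definition}

Only the values (\ref{eq:W}) will be needed explicitly.

\begin{proposition}\label{prop:iso}
We have $E_\delta c\in\rmH\Lambda^k$ and $\rmd E_\delta c=E_\delta\rmd_hc$. Moreover, as $\delta\to0$:
\begin{equation}
\langle E_\delta c,E_\delta c'\rangle_\delta\to\langle c,c'\rangle_h .
\end{equation}
\end{proposition}

\begin{proof}
The map $x_\delta$ is continuous and piecewise affine. So $E_\delta c$ is piecewise polynomial with matching tangential traces, which gives the first two claims.

For $\tau\in\calT^m$, the rescaled form of $E_\delta c$ is $\delta^{(m-k)/2}Wc|_{\tau^*}$, independent of $y$. It is zero for $m<k$ and tends uniformly to zero for $m>k$. For $m=k$ it is (\ref{eq:W}), and its squared norm tends to $|\tau||\tau^*|(c_\tau/|\tau^*|)^2$.
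\end{proof}

\subsection{Compactness}

Next we show that forms of bounded energy approach the implicit spaces.

\begin{proposition}\label{prop:compact}
Along a sequence $\delta\to0$, let $\alpha_\delta$ be $k$-forms such that $\|\alpha_\delta\|_\delta$, $\|\rmd\alpha_\delta\|_\delta$ and $\|\rmd^\star\alpha_\delta\|_\delta$ are bounded, the adjoint being that for $F_\delta$. Then there are a subsequence and $c\in\calC^k$ such that:
\begin{equation}\label{eq:compact}
\|\alpha_\delta-E_\delta c\|_\delta\to0 .
\end{equation}
If in addition $\|\rmd\alpha_\delta-E_\delta b\|_\delta\to0$ for some $b\in\calC^{k+1}$, then $b=\rmd_hc$.
\end{proposition}

\begin{proof}
We drop the index $\delta$ from $\alpha_\delta=X^\flat$. By Proposition \ref{prop:gaffney} and (\ref{eq:scaling}), each $\hat\alpha_\tau$ is bounded in $\rmL^2$, and its gradient tends to $0$ in $\rmL^2$. After extraction there are constant $k$-forms $a_\tau$ such that $\hat\alpha_\tau-a_\tau$ tends to $0$ in $\rmH^1(\Omega^\delta_\tau)$ norm, and hence in $\rmL^2(\partial\Omega^\delta_\tau)$ norm. We identify $a_\tau$, for $\tau\in\calT^m$, from the two parts of the boundary.

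(i) Let $\sigma^*$ be a facet of $\tau^*$, so that $\sigma\in\calT^{m-1}$. The reference cells of $\tau$ and $\sigma$ share a portion of $\tau\times\sigma^*$, whose area is bounded below. Since $\alpha\in\rmH\Lambda^k$, its tangential traces agree there. By (\ref{eq:rescale}), the tangential trace of $\hat\alpha_\tau$ is that of $\delta^{1/2}\hat\alpha_\sigma$, and so tends to $0$. Therefore $\eta\wedge a_\tau=0$, where $\eta$ is the conormal of $\sigma^*$ in $\tau^*$. These conormals span the covectors of $\tau^*$. It follows that:
\begin{equation}
a_\tau=\vol_{\tau^*}\wedge a'_\tau,
\end{equation}
where $a'_\tau$ is a constant $(k-m)$-form on $\tau$. In particular $a_\tau=0$ if $m>k$.

(ii) Define an $(n-k)$-form $\omega$ on $S$ by $\gamma\wedge\omega=\gamma(X)\,\rmd z$ for all $k$-forms $\gamma$. It is in $\rmH^1(S)$, and its tangential trace on $\partial S$ vanishes because $\iota_\nu X=0$. On $\Omega^\delta_\tau$ we have:
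\begin{equation}
\theta^*\omega=\delta^{(m-k)/2}\star_\delta\hat\alpha_\tau,
\end{equation}
where the constant linear maps $\star_\delta$ converge to the Euclidean Hodge star.

The part of $\partial\Omega^\delta_\tau$ not treated in (i) consists of a piece mapped into $\partial S$, and of pieces shared with $\Omega^\delta_\sigma$, for facets $\sigma\in\calT^{m+1}$ of $\tau$. On the first, the tangential trace of $\star_\delta\hat\alpha_\tau$ is zero. On the others it is that of $\delta^{1/2}\star_\delta\hat\alpha_\sigma$, and so tends to $0$. By convexity, this part of the boundary converges, with its normals almost everywhere, to $\partial(\tau\cap S)\times\tau^*$. Hence the contraction of $a_\tau$ with almost every normal of $\tau\cap S$, taken within the affine hull of $\tau$, is zero. Since $\tau\cap S$ is bounded, these normals span the directions of $\tau$. Thus $a'_\tau=0$ if $m<k$.

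(iii) We have shown that $a_\tau=0$ for $m\ne k$. For $m=k$ we may write $a_\tau=c_\tau\vol_{\tau^*}/|\tau^*|$, which defines $c$. These are also the limits of the rescaled forms of $E_\delta c$, so (\ref{eq:scaling}) gives (\ref{eq:compact}).

(iv) For the last claim let $\tau\in\calT^{k+1}$. Let $U$ be a closed ball in the relative interior of $\tau\cap S$, or $U=\tau$ if $\tau$ is a point. For small $\delta$ we have $U\times\tau^*\subset\Omega^\delta_\tau$. Apply Stokes' theorem to $\theta^*\alpha$ on $\{y\}\times\tau^*$ and integrate in $y\in U$. The interior term tends to $|U|b_\tau$. On $U\times\sigma^*$, for a facet $\sigma^*$ of $\tau^*$, the tangential trace of $\theta^*\alpha$ is that of $\hat\alpha_\sigma$, since $\sigma\in\calT^k$. So the boundary term tends to $|U|(\rmd_hc)_\tau$.
\end{proof}

\begin{proposition}\label{prop:limit}
As $\delta\to0$ we have $\mu^k_j[F_\delta]\to1/\lambda^k_{j,h}$. Moreover, closed cochains of positive degree are exact.
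\end{proposition}

\begin{proof}
The numbers $\mu^k_1[F_\delta]$ are bounded, by Proposition \ref{prop:lip}.

(i) Upper bound. Consider a sequence along which $\mu^k_j[F_\delta]$ has a positive limit. We may assume that $\mu^k_i[F_\delta]\to\mu_i>0$ for all $i\le j$. Choose corresponding pairs $(\alpha_i,\beta_i)$ as in (\ref{eq:pair}), with the $\alpha_i$ orthonormal. Proposition \ref{prop:compact} applies to both $\alpha_i$ and $\beta_i$, and gives limits $c_i$ and $\rmd_hc_i$. The $c_i$ are orthonormal, by Proposition \ref{prop:iso}. For $c'\in\calC^k$ we pass to the limit in:
\begin{equation}
\mu^k_i[F_\delta]\,\langle\beta_i,E_\delta\rmd_hc'\rangle_\delta=\langle\alpha_i,E_\delta c'\rangle_\delta .
\end{equation}
This shows that $c_i$ solves (\ref{eq:eigh}) with eigenvalue $1/\mu_i$. Hence $\mu_j\le1/\lambda^k_{j,h}$.

(ii) Exactness. Let $b_\delta\to b$ be closed cochains in $\calC^{k+1}$. The forms $E_\delta b_\delta$ are closed. Their minimal primitives $\alpha_\delta$ are bounded, since $\mu_1^k[F_\delta]$ is, and satisfy $\rmd^\star\alpha_\delta=0$. By Proposition \ref{prop:compact} there is $c\in\calC^k$ such that, along a subsequence:
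\begin{equation}\label{eq:prim}
\rmd_hc=b,\qquad Q(E_\delta b_\delta)\to\|c\|_h^2 .
\end{equation}
In particular $b$ is exact.

(iii) Lower bound. We may assume $\lambda^k_{j,h}<\infty$. Let $V$ be the image under $\rmd_h$ of the span of the first $j$ eigenvectors of (\ref{eq:eigh}) with positive eigenvalue. Any primitive $c$ of any $b\in V$ satisfies $\|c\|_h^2\ge\|b\|_h^2/\lambda^k_{j,h}$. For small $\delta$ the space $E_\delta V$ has dimension $j$, and we use it in (\ref{eq:maxmin}). Let the minimum on it be attained at $E_\delta b_\delta$, with $\|b_\delta\|_h=1$. From any sequence $\delta\to0$ we can extract one such that $b_\delta$ converges and (\ref{eq:prim}) holds. Since $\|E_\delta b_\delta\|_\delta\to1$, we get $\liminf\mu^k_j[F_\delta]\ge1/\lambda^k_{j,h}$.
\end{proof}

\subsection{Conclusions}\label{sec:concl}

We now drop assumption (\ref{eq:generic}).

\begin{theorem}\label{th:main}
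Let $S\subset\bbR^n$ be open, bounded and convex, and let $F$ be a maximum of finitely many affine functions. For $0\le k\le n-1$ and $j\ge1$ we have:
\begin{equation}\label{eq:general}
\Big|\frac1{\lambda^k_{j,h}}-\frac1{\lambda^k_j}\Big|\le2\osc\big(F-\tfrac12|\cdot|^2\big).
\end{equation}
In particular (\ref{eq:main}) holds for every finite nonempty set $P$. Closed cochains of positive degree are exact.
\end{theorem}

\begin{proof}
If (\ref{eq:generic}) holds, apply Proposition \ref{prop:lip} to $F_\delta$ and $|\cdot|^2/2$, and let $\delta\to0$ using Proposition \ref{prop:limit}.

In general, exhaust $S$ by an increasing sequence of smooth convex domains $S_l$ with $\overline S_l\subset S$. For large $l$, every face meeting $S$ meets $S_l$. Then $S_l$ satisfies (\ref{eq:generic}) and has the same cochain complex as $S$, which gives exactness. The volumes of $\tau\cap S_l$ converge to $|\tau|>0$, so the discrete eigenvalues converge to those for $S$. The oscillation on $S_l$ is at most that on $S$.

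It remains to see that the continuous eigenvalues converge. Place the origin in $S_1$, and let $q$ and $q_l$ be the Minkowski functionals of $S$ and $S_l$. The maps $z\mapsto z\,q(z)/q_l(z)$, from $S$ to $S_l$, are uniformly bi-Lipschitz. Their derivatives tend to the identity almost everywhere, because the gradients of a convergent sequence of convex functions converge almost everywhere. Pulling back the Euclidean products of $S_l$ gives weights on $S$ to which Lemma \ref{lem:cont} applies.

Finally, for the potential (\ref{eq:pot}) the right hand side of (\ref{eq:general}) is at most $h^2$.
\end{proof}

Since (\ref{eq:main}) holds for every $j$, there are neither spurious nor missing eigenvalues. Whenever $h^2\lambda^k_{j,h}<1$ we have the computable enclosure:
\begin{equation}
\frac{\lambda^k_{j,h}}{1+h^2\lambda^k_{j,h}}\le\lambda^k_j\le\frac{\lambda^k_{j,h}}{1-h^2\lambda^k_{j,h}} .
\end{equation}
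For the scalar Laplacian, lower bounds of this form are known for nonconforming finite elements \cite{CarGed}.

\begin{remark}
The order $h^2$ is attained on uniform grids. The constant $1$ in (\ref{eq:main}) cannot be replaced by a number below $1-4/\pi^2>0.59$. Indeed for $S=(0,1)$ and $P=\{0,1\}$ we have $h=1/2$, $\lambda^0_{1,h}=4$ and $\lambda^0_1=\pi^2$.
\end{remark}

\begin{remark}
If $P$ consists of $N$ independent uniformly distributed points of $S$, then almost surely $h=O((\log N/N)^{1/n})$. The eigenvalues of a random lattice with the weights of \cite{CFL} therefore converge at least at the rate $(\log N/N)^{2/n}$, in every degree.
\end{remark}

The case $j=1$ of (\ref{eq:main}) is a discrete Poincar\'e inequality. For $c\in\calC^k$ orthogonal to closed cochains:
\begin{equation}\label{eq:poinc}
\|c\|_h^2\le(1/\lambda^k_1+h^2)\,\|\rmd_hc\|_h^2 .
\end{equation}
Given this stability, the known consistency argument with two interpolators (see \cite{NicWan,GuzPot}) requires no mesh regularity. We include it. For a Lipschitz $k$-form $v$ on $\overline S$ and $\tau\in\calT^k$, with $e_\tau$ the unit $k$-vector orienting $\tau^*$, put:
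\begin{equation}
(Iv)_\tau=\int_{\tau^*}v,\qquad (Jv)_\tau=\frac{|\tau^*|}{|\tau|}\int_{\tau\cap S}v(e_\tau).
\end{equation}
In the next statement $\rmd^\star$ is the Euclidean adjoint, and $\rmd_h^\star$ is the adjoint for (\ref{eq:star}).

\begin{proposition}
Let $S$ be a convex polytope, $P\subset\overline S$ and $1\le k\le n$. Let $u$ be a $k$-form in the domain of the Hodge Laplacian, with $(\rmd\rmd^\star+\rmd^\star\rmd)u=f$. Suppose that $u$, $\rmd u$, $\rmd^\star u$, $\rmd\rmd^\star u$ and $\rmd^\star\rmd u$ have Lipschitz constants at most $L$. Then $(\rmd_h\rmd_h^\star+\rmd_h^\star\rmd_h)u_h=If$ has a unique solution, and:
\begin{equation}
\|u_h-Iu\|_h+\|\rmd_hu_h-I\rmd u\|_h+\|\rmd_h^\star u_h-I\rmd^\star u\|_h\le CLh,
\end{equation}
where $C$ depends only on $S$.
\end{proposition}

\begin{proof}
Existence and uniqueness follow from exactness. Stokes' theorem gives $\rmd_hI=I\rmd$. The divergence theorem on the sets $\tau\cap S$ gives $\rmd_h^\star Jv=J\rmd^\star v$, when $v$ has zero normal trace on $\partial S$.

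For $y\in\tau\cap S$ and $x\in\tau^*$ we have $|x-y|\le h$. The sets $((\tau\cap S)+\tau^*)/2$ lie in $\overline S$ and have disjoint interiors, so $\sum_\tau|\tau||\tau^*|\le2^n|S|$. Hence $\|Iv-Jv\|_h\le CLh$ if $v$ has Lipschitz constant $L$.

Let $w$ be a cochain of the same degree as $v$. If this degree is $0$, assume that $w-Jv$ is orthogonal to the constants, which are the only closed $0$-cochains. Project $w-Iv$ on closed cochains and on their orthogonal complement. By (\ref{eq:poinc}) and its adjoint form we get:
\begin{equation}\label{eq:twoint}
\|w-Iv\|_h\le C\|\rmd_h(w-Iv)\|_h+C\|\rmd_h^\star(w-Jv)\|_h+CLh .
\end{equation}
Put $s=\rmd^\star u$, $r=\rmd u$, $s_h=\rmd_h^\star u_h$ and $r_h=\rmd_hu_h$. The equations give:
\begin{equation}
\rmd_h(s_h-Is)+\rmd_h^\star(r_h-Jr)=(I-J)\rmd^\star r .
\end{equation}
The two terms on the left are orthogonal, so each has norm at most $CLh$. Moreover $s_h-Js=\rmd_h^\star(u_h-Ju)$ and $r_h-Ir=\rmd_h(u_h-Iu)$. We now apply (\ref{eq:twoint}) to $(s_h,s)$ and $(r_h,r)$, and then to $(u_h,u)$.
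\end{proof}

Convexity of $S$ gave the sign of the boundary term in Proposition \ref{prop:bochner}. Nonconvex domains and variable coefficients are not covered by our results.

\section{Extension to finite volume solutions}\label{sec:fv}

In degrees $0$ and $n$ the scheme is the two-point flux approximation. Its values at the cell points are observed to converge with order two in $\rmL^2$ on the usual meshes, whereas the general theory \cite{EGH} gives order one. Order two is classical on rectangular grids \cite{ForSam}. In the plane, Omnes \cite{Omn} proved it for a function reconstructed from the Delaunay and Voronoi solutions together. Droniou and Nataraj \cite{DroNat} gave a partial answer to the conjecture, for families of triangulations on which the offsets between circumcentres and barycentres compensate locally. We show that the potential provides this compensation on all Voronoi and circumcentric meshes, in any dimension. The argument uses the case of gradients in (\ref{eq:bochner}), but does not depend on the preceding sections.

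Let the convex polytope $S$ be partitioned into finitely many convex polytopes $K$, each with a point $x_K\in\overline S$. On an interface $\tau$ between $K$ and $L$, with unit normal $\nu$ pointing out of $K$, we assume:
\begin{equation}
x_L-x_K=\ell_\tau\nu,\qquad\ell_\tau>0 .
\end{equation}
For a piecewise constant function $w$ we put $Dw=(w_L-w_K)/\ell_\tau$ on $\tau$.

We consider $-\Delta u=f$, with homogeneous Dirichlet or Neumann conditions. In the Dirichlet case the boundary facets $\tau$ of the cells $K$ also count as interfaces. For these, $x_L$ is the projection of $x_K$ on the hyperplane of $\tau$, which is assumed to lie on $\partial S$, and $w_L=0$. If $\ell_\tau=0$, we omit $\tau$ and restrict to functions with $w_K=0$. In the Neumann case boundary facets are omitted, and data and solutions have mean zero.

For functions on the interfaces we define:
\begin{equation}
\langle a,b\rangle_\ell=\sum_\tau\ell_\tau\int_\tau ab .
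\end{equation}
The scheme is to find a piecewise constant $u_h$ such that $\langle Du_h,Dw\rangle_\ell=\int fw$ for all $w$. Since $S$ is convex, $\|u\|_{\rmH^2}\le C\|f\|_{\rmL^2}$ \cite[Chapter 3]{Gri}. Here and below, constants depend only on $S$. Green's formula gives $\int fw=\langle\partial_\nu u,Dw\rangle_\ell$. Thus $Du_h$ is the orthogonal projection of $\partial_\nu u$ on the range of $D$.

Define $\xi(y)=x_K-y$ for $y\in K$, and in this section put $h=\sup|\xi|$. The jumps of $\xi$ are normal to the interfaces, so it is curl free. Hence $\xi=\nabla\psi$ for a Lipschitz function $\psi$, and the potential of the mesh is $|y|^2/2+\psi$. There are two main examples.
\begin{itemize}
\item For Voronoi cells, $\psi=-|y-x_K|^2/2$ on $K$.
\item Call a mesh circumcentric if its cells meet face to face, and the vertices of each $K$ lie on a sphere with centre $x_K$, of radius $R_K$ say. Then $\psi=(R_K^2-|y-x_K|^2)/2$ on $K$. Indeed the jump of this expression across an interface is affine, and vanishes at the vertices of the interface.
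\end{itemize}
In both cases $\osc\psi\le h^2/2$.

\begin{lemma}\label{lem:approx}
Let $v\in\rmH^2(S)$, vanishing on $\partial S$ in the Dirichlet case. Then:
\begin{equation}\label{eq:flux}
\min_w\|\partial_\nu v-Dw\|_\ell\le Ch\|v\|_{\rmH^2}.
\end{equation}
If $n\le3$, the piecewise constant function $\Pi v$ with values $v(x_K)$ satisfies:
\begin{equation}\label{eq:taylor}
\|\Pi v-v-\xi\cdot\nabla v\|_{\rmL^2}\le Ch^2\|v\|_{\rmH^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in\rmH^1(S)$, integrate the divergence of $-\phi^2\xi$ on each cell. The omitted boundary facets give nonnegative terms, since $x_K\in\overline S$. We get a trace inequality:
\begin{equation}\label{eq:trace}
\|\phi\|_\ell^2\le(n+1)\|\phi\|_{\rmL^2}^2+h^2\|\nabla\phi\|^2_{\rmL^2}.
\end{equation}

Choose an auxiliary triangulation of $S$, shape regular and quasi-uniform, of width comparable to $h$. Let $\tilde v$ be the piecewise affine Scott--Zhang interpolant of $v$ on it, which preserves zero boundary values \cite{ScoZha}. Put $w_K=\tilde v(x_K)$.

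For an auxiliary simplex $T$, let $B_T$ be the intersection of $S$ with a ball centred in $T$, whose radius is a large fixed multiple of $h$. Put $\epsilon_T=\|\nabla^2v\|_{\rmL^2(B_T)}$. There is an affine function $a_T$ such that:
\begin{equation}
\|v-a_T\|_{\rmL^2(B_T)}+h\|\nabla(v-a_T)\|_{\rmL^2(B_T)}\le Ch^2\epsilon_T .
\end{equation}
By the local error estimate for $\tilde v$ and an inverse inequality, we have $|\nabla(\tilde v-a_T)|\le Ch^{1-n/2}\epsilon_T$ within distance $h$ of $T$. For $y\in\tau\cap T$, the segment $[x_K,x_L]$ lies in $\overline S$, within distance $h$ of $y$. Hence:
\begin{equation}
|Dw-\partial_\nu v(y)|\le Ch^{1-n/2}\epsilon_T+|\nabla(v-a_T)(y)| .
\end{equation}
Let $\chi$ be a cut-off at scale $h$, equal to $1$ on $T$ and vanishing in $S\setminus B_T$. Apply (\ref{eq:trace}) to $\chi$ and to the components of $\chi\nabla(v-a_T)$. The contribution of $T$ to $\|Dw-\partial_\nu v\|^2_\ell$ is then at most $Ch^2\epsilon_T^2$. The sets $B_T$ have bounded overlap, and (\ref{eq:flux}) follows.

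The function estimated in (\ref{eq:taylor}) is unchanged if $a_T$ is subtracted from $v$. For $n\le3$, Sobolev's inequality gives $|v-a_T|\le Ch^{2-n/2}\epsilon_T$ on $B_T$. So the norm of this function in $\rmL^2(T)$ is at most $Ch^2\epsilon_T$, and we sum again.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $f\in\rmH^1(S)$, and let $v\in\rmH^2(S)$ satisfy the same boundary condition as $u$. For any Lipschitz function $\phi$:
\begin{equation}
\Big|\int_S\nabla\phi\cdot\nabla^2u\,\nabla v\Big|\le C(\osc\phi)\|f\|_{\rmH^1}\|v\|_{\rmH^2}.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $|\phi|\le\osc\phi$. Let $U$ and $V$ be $\rmH^1$ vector fields, both normal or both tangential on $\partial S$. We claim that:
\begin{equation}\label{eq:null}
\int_S\nabla\phi\cdot\big((V\cdot\nabla)U-V\Div U\big)
=\int_S\phi\,\big(\Div U\Div V-\partial_iV_j\,\partial_jU_i\big).
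\end{equation}
For smooth fields this is an integration by parts: the field $(V\cdot\nabla)U-V\Div U$ has zero normal component on each flat facet of $S$. Both sides are continuous for the $\rmH^1$ norms, and smooth fields with the given boundary condition are dense. To see the density, first make $U$ bounded, by passing to $U\min(1,R/|U|)$. Then use logarithmic cut-offs to make it vanish near the faces of $S$ of codimension two. Finally localize, and mollify its components in a frame adapted to each facet.

We take $U=\nabla u$ and $V=\nabla v$ in (\ref{eq:null}). The right hand side has the required bound. So does the remaining term, since:
\begin{equation}
\int_Sf\,\nabla\phi\cdot\nabla v=\int_{\partial S}\phi f\,\partial_\nu v-\int_S\phi\,(\nabla f\cdot\nabla v+f\Delta v).
\end{equation}
This proves the lemma.
\end{proof}

\begin{theorem}\label{th:fv}
For $f\in\rmH^1(S)$, and with $C$ depending only on $S$, we have:
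\begin{equation}\label{eq:fv}
\|u_h-u-\xi\cdot\nabla u\|_{\rmL^2}\le C(h^2+\osc\psi)\|f\|_{\rmH^1}.
\end{equation}
In particular, for $n\le3$ and any Voronoi or circumcentric mesh as above:
\begin{equation}\label{eq:fvpoint}
\Big(\sum_K|K|\,|(u_h)_K-u(x_K)|^2\Big)^{1/2}\le Ch^2\|f\|_{\rmH^1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $e\in\rmL^2(S)$, with mean zero in the Neumann case. Let $v$ and $v_h$ be the exact and discrete solutions with source $e$. Since $Du_h$ and $Dv_h$ are orthogonal projections:
\begin{equation}
\int_Se\,u_h=\langle Du_h,Dv_h\rangle_\ell
=\langle\partial_\nu u,\partial_\nu v\rangle_\ell
-\langle\partial_\nu u-Du_h,\partial_\nu v-Dv_h\rangle_\ell .
\end{equation}
Next we integrate the divergence of $-(\xi\cdot\nabla u)\nabla v$ on each cell. The two sides of an interior interface contribute $\ell_\tau\int_\tau\partial_\nu u\,\partial_\nu v$. So does a Dirichlet facet, where $\nabla u$ is normal. A Neumann facet contributes nothing. Thus:
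\begin{equation}
\langle\partial_\nu u,\partial_\nu v\rangle_\ell
=\int_Se\,(u+\xi\cdot\nabla u)-\int_S\xi\cdot\nabla^2u\,\nabla v .
\end{equation}
Together these give the error identity:
\begin{equation}\label{eq:error}
\int_Se\,(u_h-u-\xi\cdot\nabla u)
=-\int_S\nabla\psi\cdot\nabla^2u\,\nabla v
-\langle\partial_\nu u-Du_h,\partial_\nu v-Dv_h\rangle_\ell .
\end{equation}
By Lemmas \ref{lem:comp} and \ref{lem:approx}, the right hand side is bounded in absolute value by $C(\osc\psi+h^2)\|f\|_{\rmH^1}\|e\|_{\rmL^2}$. In the Neumann case we must also estimate the integral of the error. It equals $-\int\nabla\psi\cdot\nabla u=-\int\psi f$, which is bounded by $C(\osc\psi)\|f\|_{\rmL^2}$ because $f$ has mean zero. This proves (\ref{eq:fv}), and (\ref{eq:fvpoint}) follows from (\ref{eq:taylor}).
\end{proof}

For $n\ge4$, functions in $\rmH^2$ need not have point values. If $\nabla^2u$ is bounded, Taylor's formula and (\ref{eq:fv}) give (\ref{eq:fvpoint}) in any dimension, with $Ch^2\|\nabla^2u\|_{\rmL^\infty}$ added on the right.

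\begin{remark}
For general orthogonal meshes the term $\osc\psi$ cannot be dropped. Divide an interval into equal cells of length $a$, and shift each $x_K$ by $a/4$ from the midpoint. Then $\psi=ay/4+O(a^2)$, and by Lemma \ref{lem:comp} the right hand side of (\ref{eq:error}) is $(a/4)\int fv'+O(a^2)$. For nonconstant $f$ the error is thus of order one only.
\end{remark}

\end{document}
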